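\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[The decomposition theorem by analytic continuation]{The decomposition theorem for projective klt varieties with trivial first Chern class, by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

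\begin{abstract}
We give a short proof that a complex projective variety with klt singularities and numerically trivial canonical class has a quasi-\'etale cover which is a product of an abelian variety, Calabi--Yau varieties and irreducible symplectic varieties. After the usual reduction to a trivial canonical bundle, the only non-classical input is the construction of the Ricci-flat metric with bounded potentials. We use neither stability of sheaves, nor minimal models, nor the finiteness of local fundamental groups. The covers are obtained by extending local product charts and local flat charts of the metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a compact K\"ahler manifold with $c_1=0$, the decomposition theorem (\cite{Bea}, \cite{Bog}) follows from Yau's Ricci-flat metric \cite{Yau} and the theorems of de Rham, Cheeger--Gromoll and Bieberbach. A projective klt variety with $c_1=0$ still has a Ricci-flat metric on its regular locus \cite{EGZ}. But this metric is incomplete, and the argument breaks down.

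The singular statement, Theorem \ref{main} below, is due to H\"oring--Peternell \cite{HP}, building on Druel \cite{Dr} and Greb--Guenancia--Kebekus \cite{GGK}. A recent account is \cite{Gue}. The shortest proof we know, and the closest to ours, is Campana's \cite{Ca}. We keep its plan, which is to split off the non-flat holonomy factors one at a time and to treat the flat one last. That proof quotes four substantial theorems. Each of them is replaced here by a direct argument.

\begin{enumerate}
\item \emph{The stability theorem and Bochner principle of \cite{GGK}.} We use one inequality of Stokes type on the regular locus, obtained by taking the maximum of two functions (Lemma \ref{stokes}).
\item \emph{The non-pseudoeffectivity theorem of \cite{HP} or \cite{CCP}.} We observe that a closed current annihilated by some vector fields is annihilated by their brackets (Lemma \ref{vanishing}).
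\item \emph{The splitting theorem of \cite{Dr}}, which goes through terminal models. We extend a local product chart by expanding its homogeneous coordinates in power series. The bound on the potential excludes base points (Propositions \ref{fibration} and \ref{splitting}). No separate algebraicity criterion is needed for the complementary foliation.
\item \emph{The characterisation of torus quotients in \cite{GKP}}, which rests on the finiteness of local \'etale fundamental groups. We extend a local flat chart to all of $\C^n$, by Hartogs' argument on the radius of convergence (Proposition \ref{flat}).
\end{enumerate}

Two results on klt varieties are taken for granted, as they are in \cite{Ca}: a numerically trivial canonical divisor is torsion \cite{Nak}, and the Ricci-flat metric exists (Theorem \ref{egz}). The other tools are classical.

Fu, Guo, Song and Wang \cite{FGSW} have recently split off the abelian factor by a singular Cheeger--Gromoll theorem. Their method also determines the fundamental group of the regular locus up to finite index, which ours does not. It relies on the RCD structure constructed in \cite{GSS}, on Braun's local finiteness theorem and on the Bochner principle of \cite{CGGN}. We do not treat the K\"ahler case, which is deduced from the projective one in \cite{BGL}.

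\section{The smooth case}\label{sec:smooth}

We first explain why, on a manifold, the non-flat holonomy factors have algebraic leaves. Compactness is needed only for inequality \eqref{mass}, so we use notation which allows singularities.

Let $X\subset\PP^N$ be a normal complex projective variety of dimension $n$. Put $L=\cO_X(1)$ and $M=X_\reg$. Since $X\setminus M$ has codimension at least two, holomorphic and plurisubharmonic (psh) functions on $M$ extend to $X$, and so are constant. Likewise, a holomorphic tensor on $M$ with values in $L^k$ extends to a section of a reflexive sheaf on $X$, and so is algebraic. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and $C$ denotes various positive constants.

Assume that $L|_M$ has a Hermitian metric $h$ whose Chern form $\omega$ is a Ricci-flat K\"ahler metric of finite volume. The following classical facts do not require completeness (\cite[II.10, III.9, IV.5, IX.8]{KN}, \cite{Ber}, \cite{Sim}).

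\begin{enumerate}
\item[(H1)] For $x\in M$ there is an orthogonal decomposition $T_xM=T_0\oplus\dots\oplus T_l$ into complex subspaces, unique up to order, such that the restricted holonomy group is $\Hol^0=H_1\times\dots\times H_l$. Here $H_i$ acts on $T_i$ as $SU(r_i)$ or $Sp(r_i/2)$, with $r_i=\dim T_i\ge2$, and trivially on the other summands. The full holonomy group permutes $T_1,\dots,T_l$.
\item[(H2)] If $E\subset T_M$ is a parallel complex subbundle, each point has a neighbourhood which is a K\"ahler product $U\times V$ of connected manifolds, with $T_U=E$ and $T_V=E^\perp$. We call it a \emph{product chart}.
\item[(H3)] The metric and its local potentials are real analytic. Hence the Lie algebra of $\Hol^0$ is spanned by the values, at any one point, of the curvature endomorphisms and their covariant derivatives. In particular, $\Hol^0$ can be computed on any nonempty connected open subset.
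\end{enumerate}

A \emph{non-flat factor} is a parallel subbundle $E\subset T_M$ such that $E_x$ is one of $T_1,\dots,T_l$. It is a holomorphic foliation, and $\Hol^0$ acts transitively on the lines of $E_x$. A foliation is \emph{algebraic} if its general leaf has the same dimension as the Zariski closure of that leaf.

\begin{theorem}\label{smooth}
If $X$ is smooth, every non-flat factor is algebraic.
\end{theorem}

This follows from the next three lemmas. Let $E$ be a non-flat factor, of rank $r$ and curvature $R$. Let $q:P\to M$ be the bundle of lines in $E$. We omit $q^*$ from the notation.

The connection splits $T_P$ into a vertical and a horizontal part, and the Chern form of $\cO_P(1)$ splits accordingly as $\Theta=\Theta_v+\Theta_h$. Here $\Theta_v$ is the Fubini--Study form in the vertical directions, and $\Theta_h=-\frac{i}{2\pi}\langle Rw,w\rangle$ at the line spanned by a unit vector $w$. Ricci-flatness gives $R\wedge\omega^{n-1}=0$, so $\Theta_h\wedge\omega^{n-1}=0$. Thus
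\[
\Psi:=\Theta^{r-1}\wedge\omega^{n-1}=\Theta_v^{r-1}\wedge\omega^{n-1}
\]
is a closed positive form, and $\Theta\wedge\Psi=0$.

\begin{lemma}\label{lelong}
Let $m,k\ge1$, and view $0\ne s\in H^0(M,\Sym^mE^*\otimes L^k)$ as a section of $\cO_P(m)\otimes L^k$. Let $D\subset P$ be its divisor, and $u=q_*(\log|s|^2\,\Theta^{r-1})$ the fibrewise mean of $\log|s|^2$. Then
\[
dd^cu\wedge\omega^{n-1}+k\omega^n=q_*([D]\wedge\Psi).
\]
In particular, if $X$ is smooth,
\begin{equation}\label{mass}
\int_D\Psi\le k\int_M\omega^n.
\end{equation}
\end{lemma}

\begin{proof}
Multiply the Poincar\'e--Lelong formula $dd^c\log|s|^2=[D]-m\Theta-k\omega$ by $\Psi$ and apply $q_*$. If $M$ is compact, Stokes' formula gives equality in \eqref{mass}.
\end{proof}

\begin{lemma}\label{vanishing}
Assume that \eqref{mass} holds for all $m,k,s$, with $X$ possibly singular. Then there is $C$ such that $H^0(M,\Sym^mE^*\otimes L^k)=0$ whenever $k\ge1$ and $m>Ck$.
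\end{lemma}

\begin{proof}
Otherwise there are divisors $D_j$ as above with $k_j/m_j\to0$. The closed positive currents $S_j=[D_j]/m_j$ satisfy
\[
\int_PS_j\wedge\Psi\longrightarrow0,\qquad q_*(S_j\wedge\Theta_v^{r-2}\wedge\omega^n)=\omega^n.
\]
The first relation is \eqref{mass}. The second holds because $D_j$ has degree $m_j$ on almost every fibre. Now $(\Theta_v+\omega)^{n+r-2}$ is a linear combination of $\Psi$ and $\Theta_v^{r-2}\wedge\omega^n$. So the $S_j$ have bounded mass for the Hermitian form $\Theta_v+\omega$, and a subsequence converges to a closed positive $(1,1)$-current $S$. We have $S\wedge\Psi=0$. Since $q$ is proper, the second relation passes to the limit, so $S\ne0$.

In a unitary frame adapted to the splitting of $T_P$, the current $S$ is a semipositive Hermitian matrix of measures. The equality $S\wedge\Psi=0$ says that its horizontal block has trace zero. Hence all its horizontal rows and columns vanish, that is, $\iota_\xi S=0$ for every horizontal vector field $\xi$.

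The smooth real vector fields $\xi$ with $\iota_\xi S=0$ form a Lie algebra. Indeed $dS=0$, so such a field has $\mathcal L_\xi S=0$ by Cartan's formula, and $\iota_{[\xi,\zeta]}=\mathcal L_\xi\iota_\zeta-\iota_\zeta\mathcal L_\xi$. Write $\tilde\xi$ for the horizontal lift of a vector field $\xi$ on $M$, and $A^v$ for the vertical field induced by an endomorphism $A$ of $E$. Then
\[
[\tilde\xi,\tilde\zeta]=\widetilde{[\xi,\zeta]}-R(\xi,\zeta)^v,\qquad[\tilde\xi,A^v]=(\nabla_\xi A)^v.
\]
By (H3) and the transitivity of $\Hol^0$ on the fibres of $q$, the horizontal fields and their iterated brackets span $T_P$ at every point. So $S=0$, a contradiction.
\end{proof}

The third lemma is the algebraicity criterion of Bost \cite{Bost} and Bogomolov--McQuillan \cite{BM}, in the form used in \cite{CP} and \cite[\S8]{Dr}. We recall its proof.

\begin{lemma}\label{algebraic}
If the conclusion of Lemma \ref{vanishing} holds, then $E$ is algebraic.
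\end{lemma}

\begin{proof}
The orthogonal projection onto $E$ is a holomorphic tensor, so $E$ is an algebraic vector bundle. For some $a>0$, the bundle $E\otimes L^a$ has $r$ generically independent sections. They give an injection of sheaves $E^*\to(L^a)^{\oplus r}$, whence
\[
h^0(M,\Sym^mE^*\otimes L^{2k})\le\tbinom{m+r-1}{r-1}\,h^0(X,L^{am+2k})\le C(m+k)^{n+r-1}.
\]

For each product chart, let $\Lambda\subset M\times M$ be the manifold of pairs of points of $U\times V$ with the same image in $V$. The germs of these manifolds along the diagonal agree on overlaps, and the normal bundle of the diagonal in them is $E$. Let $W\subset X\times X$ be the Zariski closure of their union.

Filter $H^0(X\times X,L^k\boxtimes L^k)$ by the order of vanishing along the diagonal of the restrictions to the $\Lambda$'s. The $m$-th graded piece injects into $H^0(M,\Sym^mE^*\otimes L^{2k})$, which is zero for $m>Ck$. The sections of infinite order vanish on $W$. So the Hilbert function of $W$ is $O(k^{n+r})$, and $\dim W\le n+r$. The fibre of $W$ over a general $x\in X$ thus has dimension at most $r$. It contains an open piece of the leaf through $x$, and hence the whole leaf.
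\end{proof}

\begin{remark}
Lemma \ref{vanishing} says that $E^*$ is not pseudoeffective. In \cite{HP} and \cite{CCP} this is deduced from stability, and \cite{CCP} already works with a positive current on the projectivised bundle. The passage from Theorem \ref{smooth} to a product decomposition is written below directly for singular varieties.
\end{remark}

\section{The singular version}

A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. Connected finite \'etale covers of the regular locus extend to quasi-\'etale covers.

\begin{theorem}[\cite{HP}]\label{main}
Let $X$ be a complex projective variety with klt singularities and $K_X\equiv0$. There is a quasi-\'etale cover $A\times\prod_jY_j\to X$ with canonical singularities, such that $A$ is an abelian variety and each $Y_j$ is a projective variety with canonical singularities and trivial canonical bundle, whose Ricci-flat metric has restricted holonomy $SU(r_j)$ or $Sp(r_j/2)$, where $r_j=\dim Y_j\ge2$.
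\end{theorem}

By \cite[V, Corollary 4.9]{Nak}, $K_X$ is torsion. Passing to the index-one cover, we assume from now on that $K_X$ is trivial, generated by an $n$-form $\sigma$, and that $X$ has canonical singularities. Quasi-\'etale covers of $X$ inherit these two properties \cite[5.20]{KM}.

\subsection{The Ricci-flat metric}\label{sec:metric}

Let $\theta$ be a K\"ahler form on $X$. Take a resolution $\pi:X'\to X$ which is an isomorphism over $M$, with an effective divisor $\Sigma$ of support $X'\setminus M$ such that $-\Sigma$ is $\pi$-ample. For a small $\delta>0$ and a suitable metric on $\cO(\Sigma)$, the function $\tau=-\delta\log|s_\Sigma|^2$ is an exhaustion of $M$, we have $\tau\ge1$, and
\[
\eta:=\theta-dd^c\tau
\]
extends to a K\"ahler form on $X'$, of class $\pi^*[\theta]-\delta[\Sigma]$. Write $i^{n^2}\sigma\wedge\bar\sigma=J\eta^n$. As $X$ is canonical, $J$ is the squared norm of a holomorphic section of $K_{X'}$, with no zeros on $M$.

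The next theorem is the existence result of \cite[Theorem 7.5]{EGZ} and \cite{Pa}, together with the approximation used to prove smoothness. For the uniform bound, see also \cite{DP}.

\begin{theorem}\label{egz}
There is a unique bounded $\theta$-psh function $\varphi$ on $X$ with $\sup\varphi=0$ such that $\omega=\theta+dd^c\varphi$ is a Ricci-flat K\"ahler metric on $M$, or equivalently a K\"ahler metric with $\omega^n=cJ\eta^n$ for a constant $c$. For $0<\eps\le1$, let
\[
\omega_\eps=\pi^*\theta+\eps\eta+dd^c\varphi_\eps,\qquad\omega_\eps^n=c_\eps(J+\eps)\eta^n,\qquad\sup\varphi_\eps=0,
\]
be the K\"ahler metrics on $X'$ given by Yau's theorem. Then the $\varphi_\eps$ are uniformly bounded, and $\omega_\eps\to\omega$ on $M$ as $\eps\to0$.
\end{theorem}

We call $\omega$ \emph{the Ricci-flat metric} of $X$ in the class $[\theta]$. The following estimate is Tsuji's form \cite{Ts} of the Aubin--Yau estimate. It belongs to the proof of Theorem \ref{egz}, and we recall the argument.

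\begin{lemma}\label{growth}
On $M$ we have $e^{-C\tau}\eta\le\omega\le e^{C\tau}\eta$. Consequently, every holomorphic tensor $s$ on $M$ with values in $L^k$ satisfies $\log|s|^2\le C_s\tau$, for the norm given by $\omega$ and a metric with bounded weights on $L$.
\end{lemma}

\begin{proof}
Since $dd^c\log(J+\eps)\ge-C\eta$, we have $\Ric\omega_\eps\le C\eta$. Let $\Delta_\eps=\tr_{\omega_\eps}dd^c$. The Aubin--Yau inequality then gives $\Delta_\eps\log\tr_\eta\omega_\eps\ge-C_0\tr_{\omega_\eps}\eta$, with $C_0$ independent of $\eps$. As $dd^c(\varphi_\eps+\tau)=\omega_\eps-(1+\eps)\eta$, the function
\[
v=\log\tr_\eta\omega_\eps-(C_0+1)(\varphi_\eps+\tau)
\]
satisfies $\Delta_\eps v\ge\tr_{\omega_\eps}\eta-n(C_0+1)$ on $M$. It tends to $-\infty$ along $\Sigma$, so it has a maximum in $M$. At that point $\tr_{\omega_\eps}\eta\le C$. Since $\omega_\eps^n\le C\eta^n$, also $\tr_\eta\omega_\eps\le C$ there. Thus $v\le C$ on $M$, which gives the upper bound. The lower bound follows from it, because $\omega^n=cJ\eta^n\ge e^{-C\tau}\eta^n$. Finally $s$ is algebraic, so it has poles of finite order along $\Sigma$.
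\end{proof}

Here is the substitute for Stokes' formula. Its proof is modelled on the usual comparison of total masses in pluripotential theory.

\begin{lemma}\label{stokes}
Let $k\ge0$, and let $u\in L^1_{\rm loc}(M)$ satisfy $u\le C\tau$. Assume that $\mu:=dd^cu\wedge\omega^{n-1}+k\omega^n$ is a positive measure. Then $\mu(M)\le k\int_M\omega^n$.
\end{lemma}

\begin{proof}
Since $\varphi$ is bounded, the Bedford--Taylor products $\omega^n$ and $\eta\wedge\omega^{n-1}$ on $X'$ put no mass on $\Sigma$ \cite{BT}, and their total masses are intersection numbers. Moreover $[\Sigma]\cdot\pi^*[\theta]^{n-1}=0$, because $\dim\pi(\Sigma)\le n-2$. Hence
\begin{equation}\label{volume}
\int_M\eta\wedge\omega^{n-1}=\int_M\omega^n<\infty.
\end{equation}
Put $b=C+1$ and $\psi=b(\tau+\varphi)$, so that $dd^c\psi=b(\omega-\eta)$. For a function $w$ on $M$, set
\[
\nu(w)=(dd^cw+k\omega+b\eta)\wedge\omega^{n-1}.
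\]
Both $\nu(u)=\mu+b\eta\wedge\omega^{n-1}$ and $\nu(\psi)=(k+b)\omega^n$ are positive. So is $\nu(u_a)$, where $u_a=\max(u,\psi-a)$ and $a>0$, since a maximum of subsolutions of a Poisson equation is a subsolution. Outside a compact set $u_a=\psi-a$, so $\nu(u_a)$ has the same total mass as $\nu(\psi)$. As $a\to\infty$, we have $u_a\to u$ in $L^1_{\rm loc}$. Therefore
\[
\mu(M)+b\int_M\eta\wedge\omega^{n-1}\le(k+b)\int_M\omega^n,
\]
and \eqref{volume} concludes the proof.
\end{proof}

\begin{corollary}[Bochner principle, cf.\ \cite{GGK}, \cite{CGGN}]\label{bochner}
Every holomorphic tensor $s$ on $M$ is parallel.
\end{corollary}

\begin{proof}
Bochner's formula reads $\Delta|s|^2=|\nabla s|^2$, where $\Delta$ is the complex Laplacian. By Cauchy--Schwarz, $u=\log(1+|s|^2)$ then satisfies $\Delta u\ge|\nabla s|^2/(1+|s|^2)^2$. Lemmas \ref{growth} and \ref{stokes}, with $k=0$, give $\Delta u=0$.
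\end{proof}

From now on $\theta$ is the Fubini--Study form of $X\subset\PP^N$, and $h=h_{FS}e^{-\varphi}$. We are then in the situation of \S\ref{sec:smooth}. The homogeneous coordinates $s_0,\dots,s_N\in H^0(X,L)$ satisfy
\begin{equation}\label{coordinates}
\sum_i|s_i|_h^2=e^{-\varphi}.
\end{equation}

\subsection{The holonomy cover}\label{sec:cover}

The pull-back of $\omega$ to a quasi-\'etale cover has bounded potentials, lies in an ample class and solves the Monge--Amp\`ere equation. By the uniqueness of bounded solutions \cite{EGZ}, it is the Ricci-flat metric in that class. By (H3) it has the same restricted holonomy as $\omega$.

By (H1), $\pi_1(M)$ permutes $T_1,\dots,T_l$. On the regular locus of the cover defined by the kernel of this action, each of these spaces is invariant under the full holonomy group. So, after passing to this cover and to a very ample power of the pull-back of $L$, \emph{either $\omega$ is flat or there is a non-flat factor}.

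\subsection{Algebraic foliations and products}

Let $E$ be a non-flat factor of rank $r$. Put $G=E^\perp$ and $d=n-r$, and write $\omega=\omega_E+\omega_G$.

\begin{proposition}\label{fibration}
There are a dense Zariski open set $X^0\subset X$ and a proper morphism $f:X^0\to B^0$ with connected fibres onto a smooth variety, such that $\omega_G=f^*\beta$ on $X^0\cap M$ for a K\"ahler form $\beta$ on $B^0$.
\end{proposition}

\begin{proof}
The function $u$ of Lemma \ref{lelong} is at most $C\tau$, by Lemma \ref{growth}. So Lemma \ref{stokes} gives \eqref{mass}, and $E$ is algebraic by Lemmas \ref{vanishing} and \ref{algebraic}. Sending a general point to the closure of its leaf, in the Chow variety of $X$, defines a dominant rational map $f:X\dashrightarrow B$ with irreducible general fibre (see \cite[Lemma 3.2]{AD}). We take $B$ smooth and projective. Let $e:Z\to X$ be a projective resolution such that $p=f\circ e$ is a morphism.

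Let $M'\subset M$ be a dense Zariski open set over which $e$ is an isomorphism and on which $f$ is a submersion with $\ker df=E$. Let $B^0\subset f(M')$ be a dense Zariski open set over which $p$ is smooth. By (H2), $\omega_G$ is locally on $M'$ the pull-back of a K\"ahler form by $f$. The fibres of $f|_{M'}$ over $B^0$ are connected, so these local forms define a K\"ahler form $\beta$ on $B^0$. We get
\[
e^*\theta+dd^c(\varphi\circ e)\ge p^*\beta\qquad\text{on }p^{-1}(B^0).
\]
Indeed this holds outside a proper analytic subset, the left side is a positive current, and the right side is smooth.

Restrict this inequality to an irreducible curve which is contracted by $e$ and meets $p^{-1}(B^0)$. On this curve $e^*\theta=0$, and $\varphi\circ e$ is a finite constant. So $p^*\beta$ vanishes on the curve, and $p$ contracts it. The fibres of $e$ are connected and projective, hence $p$ contracts every fibre of $e$ which meets $p^{-1}(B^0)$. Thus $p^{-1}(B^0)=e^{-1}(X^0)$ for a Zariski open set $X^0$. Since $X$ is normal, $p$ descends to a proper morphism $X^0\to B^0$.
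\end{proof}

Let $F$ be a general fibre of $f$. By Bertini's theorem and adjunction, $F$ is a normal projective variety with canonical singularities and trivial canonical bundle. We have $F_\reg=F\cap M$, by generic smoothness and because $F$ is locally defined by $d$ equations. Near $F_\reg$, the map $f$ is a submersion with $\ker df=E$. The restriction $\omega|_F$ has bounded potential and is Ricci-flat by (H2), so it is the Ricci-flat metric of $F$. By (H3), its restricted holonomy is $SU(r)$ or $Sp(r/2)$. Corollary \ref{bochner}, applied to $F$, shows that $F_\reg$ has no nonzero holomorphic vector field. As $df$ trivialises $G$ along $F_\reg$, we obtain
\begin{equation}\label{rigid}
h^0(F_\reg,T_M|_{F_\reg})=d.
\end{equation}

\begin{proposition}\label{splitting}
There are a normal projective variety $Y$ and a quasi-\'etale cover $F\times Y\to X$.
\end{proposition}

The variety $Y$ will parametrise maps $F\to X$. It plays the part of the relative space of isomorphisms in \cite{Ca}, and the absence of vector fields serves the same purpose as there.

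\begin{proof}
We may assume $d>0$.

\emph{Step 1: extension of a product chart along $F$.} Take coordinates $y$ on $B^0$ centred at $f(F)$, and write $\beta=dd^cg$ near $0$, with $g(0)=0$. Each point of $F_\reg$ lies in a product chart $\chi:U\times V\to M$, where $U\subset F_\reg$ is open, $V$ is a ball centred at $0$, $\chi(x,0)=x$ and $f(\chi(x,y))=y$. The germ of $\chi$ along $U\times\{0\}$ is unique, since $\chi(x,\cdot)$ is the section of $f$ through $x$ tangent to $G$.

If $U$ is small, $\chi^*L$ has a holomorphic frame $\ell$ with $|\ell|_h^2=e^{-\phi(x)-g(y)}$ for some function $\phi$. The ratio of two such frames is holomorphic with modulus independent of $y$, so it is itself independent of $y$. Therefore $\ell(x,y)\mapsto\ell(x,0)$ identifies $\chi^*L$ canonically with the pull-back of $L|_U$. The coordinates $s_0,\dots,s_N$ thus become a family $t_y$, $y\in V$, of $(N+1)$-tuples of sections of $L|_U$. By \eqref{coordinates},
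\begin{equation}\label{chart}
[t_y(x)]=\chi(x,y),\qquad\log|t_y(x)|_h^2+\varphi([t_y(x)])=g(y)\qquad\text{on }U\times V.
\end{equation}

The Taylor coefficients of $t_y$ at $y=0$ do not depend on the chart. So they glue over $F_\reg$, and by normality they belong to $\cH:=H^0(F,L)^{N+1}$. Now fix one chart. The space $\cH$ is finite-dimensional, hence closed in $H^0(U,L)^{N+1}$. Summing the Taylor series, we see that $y\mapsto t_y$ is a holomorphic map $V\to\cH$.

\emph{Step 2: the variety $Y$.} Let $Y_0$ be the Zariski closure of $\{[t_y]:y\in V\}$ in the projective space of lines in $\cH$. It is irreducible. Consider the rational map
\[
\ev:F\times Y_0\dashrightarrow\PP^N,\qquad(x,[t])\mapsto[t(x)].
\]
By \eqref{chart} and Zariski density, it takes values in $X$. It is defined along $F\times\{[t_0]\}$, where it is the inclusion of $F$.

Differentiating $\ev$ gives a linear map from the Zariski tangent space of $Y_0$ at $[t_0]$ to $H^0(F_\reg,T_M|_{F_\reg})$. This map is injective. Indeed, if $\dot t\in\cH$ represents an element of its kernel, then $\dot t=\lambda t_0$ for a holomorphic function $\lambda$ on $F_\reg$, and $\lambda$ is constant. By \eqref{rigid}, the tangent space has dimension at most $d$. But $y\mapsto[t_y]$ is an immersion of the $d$-dimensional ball $V$, by \eqref{chart}. After shrinking $V$, it therefore identifies $V$ with an open subset of $(Y_0)_\reg$.

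Let $Y$ be the normalisation of $Y_0$. We regard $V$ as an open subset of $Y$, and $\ev$ as a rational map $F\times Y\dashrightarrow X$ which equals $\chi$ on $U\times V$.

\emph{Step 3: $\ev$ is a finite morphism.} Let $\Omega\subset F_\reg\times Y_\reg$ be the Zariski open set where $t(x)\ne0$ and $[t(x)]\in M$. It is connected, and so are its slices with $[t]$ fixed. The differential with respect to $x$ of
\[
\log|t(x)|_h^2+\varphi([t(x)])
\]
is well defined and real analytic on $\Omega$. It vanishes on $U\times V$ by \eqref{chart}, hence on $\Omega$. So this expression is independent of $x$ on each slice. Since $\varphi$ is bounded, there is a constant $C$ such that
\[
|t(x')|_{FS}\le C\,|t(x)|_{FS}
\]
whenever $(x,[t])$ and $(x',[t])$ lie in $\Omega$. By continuity, this inequality holds on all of $F\times F\times Y$. As $t\ne0$, it shows that $t(x)$ never vanishes. Thus $\ev$ is a morphism, and $\ev^*L=L|_F\boxtimes\cO_Y(1)$ is ample. So $\ev$ is finite. It is surjective because $\dim(F\times Y)=n$.

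\emph{Step 4: $\ev$ is quasi-\'etale.} By Step 3, the complement of $\Omega$ has codimension at least two. On $U\times V$, the differential of $\ev$ maps $T_F$ isometrically to $E$, and $T_Y$ into $G$. By analytic continuation the same holds on $\Omega$. So near any point of $\Omega$, in a product chart of $M$, we have
\[
\ev(x,y)=(\alpha(x),\gamma(y)),
\]
with $\alpha$ a local isomorphism. If $\gamma(y)=\gamma(y')$, the two corresponding maps $F\to X$ agree on an open set, hence everywhere. Their tuples $t,t'$ then differ by a holomorphic function on $F$, so $y$ and $y'$ have the same image in $Y_0$. Thus $\gamma$ is a map between $d$-dimensional manifolds which has finite fibres and is injective on a dense open set. It is locally a branched covering of degree one, that is, a local isomorphism. So $\ev$ is \'etale on $\Omega$.
\end{proof}

\subsection{The flat factor}

The following is the case we need of \cite[Corollary 1.16]{GKP}.

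\begin{proposition}\label{flat}
If $\omega$ is flat, then $X$ has a quasi-\'etale cover which is an abelian variety.
\end{proposition}

\begin{proof}
\emph{Step 1: extension of a flat chart.} Near each point of $M$ there are coordinates $z$ and a holomorphic frame $\ell$ of $L$ with $\omega=dd^c|z|^2$ and $|\ell|_h^2=e^{-|z|^2}$. Write $(s_0,\dots,s_N)=t(z)\ell$. Any other choice changes $z$ by a unitary affine map, and multiplies $t$ by the exponential of an affine function. Let $\rho(z)$ be the radius of the largest ball centred at $z$ to which the germ of $t$ extends holomorphically. Then $\rho$ is a well-defined function $M\to(0,\infty]$.

Suppose that $\rho$ is finite everywhere. It is then locally $1$-Lipschitz. Let $t_m(z,v)$ be the term of degree $m$ in the expansion of $t(z+v)$ in $v$. The Cauchy--Hadamard formula gives
\[
-\log\rho(z)=\limsup_{m\to\infty}\frac1m\log\sup_{|v|=1}|t_m(z,v)|.
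\]
The functions on the right are psh or $-\infty$, and locally uniformly bounded above by Cauchy's inequalities. By Fatou's lemma, the continuous function $-\log\rho$ is psh on $M$. So $\rho$ is constant.

Now take a chart centred at $0$. For $|z|<\eps$, with $\eps$ small, $t$ extends to the ball of centre $z$ and radius $\rho$. These balls are convex and contain a common neighbourhood of $0$. So the extensions glue on their union, which is the ball of centre $0$ and radius $\rho+\eps$. This contradicts the definition of $\rho(0)$. Hence, in some chart, $t$ extends to an entire map $\C^n\to\C^{N+1}$. Its values lie in the cone over $X$.

\emph{Step 2: there are no base points.} Let $\Omega\subset\C^n$ be the set where $t(z)\ne0$ and $[t(z)]\in M$. Its complement is a proper analytic subset, so $\Omega$ is connected and dense. By \eqref{coordinates} and analytic continuation,
\begin{equation}\label{theta}
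\log|t(z)|^2+\varphi([t(z)])=|z|^2\qquad\text{on }\Omega.
\end{equation}
Since $\varphi$ is bounded, $t$ has no zeros. So $\Phi=[t]:\C^n\to X$ is holomorphic. Applying $dd^c$ to \eqref{theta} shows that $\Phi$ is a local isometry on $\Omega=\Phi^{-1}(M)$.

\emph{Step 3: the lattice.} Let $\Gamma$ be the group of unitary affine maps $\gamma$ with $\Phi\circ\gamma=\Phi$. It is discrete and acts freely on $\Omega$, because $\Phi$ is locally injective there. If $z,z'\in\Omega$ have the same image, the resulting local isometry from $z$ to $z'$ extends to an element of $\Gamma$. So $\Omega/\Gamma$ is isometric to an open subset of $M$, and $\Gamma$ has finite covolume by \eqref{volume}. By Bieberbach's theorem, a discrete group of Euclidean motions with finite covolume contains a lattice $\Gamma_0$ of translations of maximal rank (see \cite[\S7.5]{Rat}).

Thus $\Phi$ factors through the torus $A=\C^n/\Gamma_0$. By \eqref{theta}, the smooth function $\log|t|^2-|z|^2$ is $\Gamma_0$-periodic. So the pull-back of $L$ to $A$ has the class of $dd^c|z|^2$, and is ample. Hence $A$ is an abelian variety, and $A\to X$ is finite and surjective. It is \'etale over $M$ by Step 2.
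\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$, after passing to the cover of \S\ref{sec:cover}. If $\omega$ is flat, Proposition \ref{flat} applies. Otherwise Proposition \ref{splitting} gives a quasi-\'etale cover $F\times Y\to X$, and $F$ has all the properties required of a factor $Y_j$. The product $F\times Y$ has canonical singularities and trivial canonical bundle, hence so does $Y$. Since $\dim Y<n$, the induction hypothesis applies to $Y$.
\end{proof}

\subsection{Holomorphic forms on the factors}

In \cite{HP} the factors are described by their reflexive forms. That description follows as well, and so does the independence of the metric.

\begin{proposition}
The $Y_j$ in Theorem \ref{main} can be chosen so that:
\begin{enumerate}
\item on every quasi-\'etale cover of $Y_j$, the algebra of reflexive holomorphic forms is generated by a volume form in the case $SU$, and by a symplectic form in the case $Sp$;
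\item the holonomy of the Ricci-flat metric of $Y_j$ is connected, and does not depend on the K\"ahler class, up to conjugation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\omega$ be the metric on $Y_j$ found above, and $H$ its restricted holonomy group. The volume form is parallel, so the full holonomy group lies in $SU(r_j)$. If $H=Sp(k)$, the full group acts on the line of $H$-invariant $(2,0)$-forms by a character of order dividing $k$. We replace $Y_j$ by the corresponding cyclic cover. In both cases, by Corollary \ref{bochner}, the holonomy is now exactly $H$ on every quasi-\'etale cover, and the reflexive forms are the $H$-invariant ones. The classical description of these invariants gives (1).

Let $\omega'$ be the Ricci-flat metric in another K\"ahler class, and $K$ the closure of its holonomy group. By Corollary \ref{bochner}, the compact groups $K$ and $H$ fix the same tensors. So they have the same complexification, and are conjugate. The Lie algebra of $H$ is simple, so the restricted holonomy of $\omega'$ is either $K$ or trivial. Suppose it is trivial. Then the identity map from $(T,\omega)$ to the flat bundle $(T,\omega')$ satisfies Bochner's formula for $\omega$, and its norm is at most $e^{C\tau}$ by Lemma \ref{growth}. The proof of Corollary \ref{bochner} shows that it is parallel. So $\omega$ is flat, a contradiction.
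\end{proof}

\end{document}
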